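\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complete sets of commuting observables of type $B_n$]{Completely Integrable Systems of Type $B_n$\\ as Complete Sets of Commuting Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
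Oshima constructed commuting integrals for eight series of Schr\"odinger operators of type $B_n$, namely the Inozemtsev system and its trigonometric, rational and Toda limits. We determine the real couplings for which these integrals commute in the sense of spectral theory. They are essentially self-adjoint with commuting spectral measures if and only if the regular part of the potential is bounded below by $-c(1+|x|^2)$. Their joint spectrum is then simple, apart from four explicit exceptions. The result holds for every number $n\ge3$ of particles and for all square integrable exponents at the poles.
\end{abstract}

\keywords{completely integrable systems; Calogero--Moser systems; Toda lattices; essential self-adjointness; simple spectrum}
\maketitle

\section{Introduction}

Consider a Schr\"odinger operator in $n\ge3$ variables
\begin{gather*}
P=-\frac12\sum_{j=1}^n\partial_j^2+R(x),\\
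R(x)=\sum_{i<j}\bigl(u^-_{ij}(x_i-x_j)+u^+_{ij}(x_i+x_j)\bigr)+\sum_{k=1}^nv_k(x_k).
\end{gather*}
Its complete integrability of type $B_n$ means that there are differential operators $P_1,\dots,P_n$ with
\begin{gather}\label{eq:CI}
P_1=-2P,\qquad [P_i,P_j]=0,\qquad
\sigma(P_k)=\sum_{j_1<\dots<j_k}\xi_{j_1}^2\cdots\xi_{j_k}^2,
\end{gather}
where $\sigma$ is the principal symbol. The main result of Oshima \cite{O} is an explicit construction of such operators for eight series of potentials. Three of them are the elliptic model of Inozemtsev \cite{I} and its trigonometric and rational limits, whose integrals go back to \cite{OOS,O98}. Three are Toda lattices with boundary terms (cf.~\cite{vD,KJC}). The last two are Calogero--Moser systems in an external field, whose integrability was new in \cite{O}.

The relations \eqref{eq:CI} are identities of differential operators away from the poles of $R$. By Nelson's example \cite{N}, such identities do not imply that spectral measures commute. Ruijsenaars \cite{R} has stressed this gap for Calogero--Moser and Toda systems. Quantum mechanics asks for the following two properties.
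\begin{itemize}
\item[(SA)] Every real polynomial in $P_1,\dots,P_n$ is essentially self-adjoint, and the spectral measures of the closures commute.
\item[(MF)] The joint spectrum is simple. Equivalently, every bounded operator which commutes with these spectral measures is a function of $P_1,\dots,P_n$.
\end{itemize}

In this paper we strengthen Oshima's theorem by deciding, for all eight series, exactly when (SA) and (MF) hold. We take the real forms of Definition~\ref{def:real} and prescribe a power behaviour at each pole of $R$. The exponents may be any real numbers for which this behaviour is locally square integrable, so some negative values are allowed. Let $V$ be the potential with its poles removed. Theorem~\ref{thm:main} says that (SA) holds if and only if $V\ge-c(1+|x|^2)$, and also if and only if $P$ alone is essentially self-adjoint. Then (MF) holds with four exceptions, in which particles can escape to both ends of the line. For example, the Calogero--Moser system in any quartic well has an orthonormal basis of joint eigenfunctions, and no two of them have the same joint eigenvalue.

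Earlier results mostly concern cases with explicit eigenfunctions. These include the hypergeometric systems \cite{Op95}, the Calogero oscillators \cite{BF}, the open Toda lattices \cite{W} and the periodic Toda lattice of type $A$ \cite{An}. For periodic Toda lattices, Goodman and Wallach \cite{GW} proved that the spectrum is discrete and reduced the joint eigenvalue problem to a first order system. The work closest to ours is by Komori and Takemura \cite{KT}. They proved essential self-adjointness of the elliptic Calogero--Moser Hamiltonian for nonnegative exponents, and they constructed joint eigenfunctions of type $A$ by perturbation in the nome. Wave functions for one-sided boundary terms are given in \cite{vDE}, and finitely many eigenfunctions for special couplings in \cite{ST}. We know of no published result on (SA) or (MF) for general couplings in the eight series.

We use no formula for the eigenfunctions. The proof of (SA) rewrites the integrals by Dunkl operators \cite{D} and bounds them by powers of $P$. For (MF) we show that a tempered joint eigenfunction is unique up to a factor. In the invariant series it is determined by its value at the origin, as for the Bessel functions of \cite{Op93}. In the other series we restrict the system to a ray, and an estimate of Agmon \cite{Ag} forces the fastest possible decay there. For Toda lattices the fastest exponent is simple by Kim's theorem \cite{K} and the Perron--Frobenius theorem. This use of positivity comes from quantum cohomology \cite{Ri,CL}, and its link with the fastest decaying solution comes from \cite{GGI}.

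Section~\ref{sec:pre} contains the local analysis, and Section~\ref{sec:real} states the main theorem. For $V$ bounded below, (SA) is proved in Section~\ref{sec:sa} and (MF) in Section~\ref{sec:uniq}. Section~\ref{sec:class} treats the other potentials and completes the classification. We do not address the conjecture in \cite[\S9]{O}.

\section{Notation and preliminary results}\label{sec:pre}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $\la\ ,\ \ra$ its inner product. The letter $c$ denotes constants which may change from line to line.

In this section $\Sigma$ is a root system contained in $\Sigma(B_n)=\{\pm e_i\pm e_j,\pm e_k\}$, possibly empty. The reflections $s_\alpha$ $(\alpha\in\Sigma)$ generate a group $W$, and their fixed hyperplanes are called \emph{mirrors}. For a real $W$-invariant function $\alpha\mapsto g_\alpha$ put
\begin{gather}\label{eq:psi}
\psi(x)=\prod_{\alpha\in\Sigma^+}|\la\alpha,x\ra|^{g_\alpha}.
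\end{gather}
We assume that $\psi^2$ is locally integrable. The space $L^2$, its norm $\|\ \|$ and its inner product $(\ ,\ )$ refer to the measure $\psi^2dx$.

The Dunkl operators \cite{D}
\begin{gather*}
D_j=\partial_j+\sum_{\alpha\in\Sigma^+}g_\alpha\frac{\la\alpha,e_j\ra}{\la\alpha,x\ra}(1-s_\alpha)
\end{gather*}
commute with each other and transform under $W$ like the $\partial_j$. For multiplication by a smooth function $b$ we have
\begin{gather}\label{eq:Leib}
[D_j,b]=\partial_jb+\sum_{\alpha\in\Sigma^+}g_\alpha\la\alpha,e_j\ra\frac{b-s_\alpha b}{\la\alpha,x\ra}\,s_\alpha.
\end{gather}
Put $L=\sum D_j^2$ and $c_0=n+2\sum_{\alpha\in\Sigma^+}g_\alpha$. The following identities are standard:
\begin{gather}
[L,x_j]=2D_j,\qquad \sum x_jD_j=\sum x_j\partial_j+\sum_{\alpha\in\Sigma^+}g_\alpha(1-s_\alpha),\nonumber\\
\sum(x_jD_j+D_jx_j)=2\sum x_j\partial_j+c_0.\label{eq:sl2}
\end{gather}
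On $W$-invariant functions
\begin{gather}\label{eq:L}
L=\psi^{-2}\,\nabla\!\cdot\psi^2\nabla
=\psi^{-1}\Bigl(\sum\partial_j^2-\sum_{\alpha\in\Sigma^+}\frac{g_\alpha(g_\alpha-1)|\alpha|^2}{\la\alpha,x\ra^2}\Bigr)\circ\psi.
\end{gather}
We have $(D_jf,f')=-(f,D_jf')$ for Schwartz functions, and for smooth functions of which one has compact support. Indeed, replace each $g_\alpha$ by $g_\alpha+t$. The identity holds for large $t$ by integration by parts. Both sides are holomorphic for $\operatorname{Re}t>0$ and continuous as $t\downarrow0$.

For $g_\alpha\ge0$ the next three lemmas on functions (Lemmas~\ref{lem:osc}, \ref{lem:reg} and \ref{lem:jet}) belong to standard Dunkl theory (cf.~\cite{Op93,Ro}). We give proofs which need only the integrability of $\psi^2$.

\begin{lemma}\label{lem:osc}
Put $K=-L+|x|^2$.

{\rm i)} $L^2$ is the orthogonal sum of eigenspaces $E_N$ $(N\ge0)$ of $K$ with eigenvalues $2N+c_0>0$. The elements of $E_N$ have the form $p(x)e^{-|x|^2/2}$ with a polynomial $p$ of degree at most $N$, and $\dim E_N=O(N^{n-1})$.

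{\rm ii)} For $s\in\mathbb Z$ let $\cH^s$ be the completion of $\sum E_N$ in the norm $\|K^{s/2}f\|$. Then $x_j$ and $D_j$ are bounded from $\cH^s$ to $\cH^{s-1}$. For $s\ge0$ the norm of $\cH^s$ is equivalent to $\sum_{|\beta|+|\beta'|\le s}\|x^\beta D^{\beta'}f\|$. Multiplication by a smooth function is bounded on $\cH^s$ in terms of the supremum of finitely many of its derivatives.

{\rm iii)} For any ball $B$ and any $r$, restriction is bounded from $\cH^s$ to $C^r(\bar B)$ if $s$ is large.
\end{lemma}

\begin{proof}
i) By \eqref{eq:sl2}, $e^{|x|^2/2}Ke^{-|x|^2/2}=-L+2\sum x_j\partial_j+c_0$. Among the functions $pe^{-|x|^2/2}$ with $\deg p\le N$, let $E_N$ be the orthogonal complement of those with $\deg p<N$. Since $K$ is symmetric, it acts on $E_N$ by $2N+c_0$. These spaces span $L^2$ because $e^{-|x|^2}\psi^2dx$ has exponential moments. Finally $c_0>0$ because
\begin{gather}\label{eq:K}
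(Kf,f)=\sum\bigl(\|D_jf\|^2+\|x_jf\|^2\bigr).
\end{gather}

ii) The operators $x_j$ and $D_j$ raise the degree by at most one and are symmetric or skew. So they map $E_N$ into $E_{N-1}+E_N+E_{N+1}$, with norm $O(N^{1/2})$ by \eqref{eq:K}. This gives the first claim, and with \eqref{eq:K} the second. Schwartz functions lie in every $\cH^s$ because $K$ is symmetric. The last claim then follows from \eqref{eq:Leib} for $s\ge0$, and by duality for $s<0$.

iii) For $\deg p\le N$, Markov's inequality gives $\sup_B|\nabla p|\le cN^2\sup_B|p|$. Hence $|p|\ge\frac12\sup_B|p|$ on a ball in $B$ of radius comparable to $N^{-2}$. On half of this ball the distance to the mirrors is at least comparable to $N^{-2}$. Thus $\|f\|_{C^r(\bar B)}\le c(1+N)^{c}\|f\|$ for $f\in E_N$, and we sum over $N$.
\end{proof}

In local statements $B$ is an open ball centred at $0$. Any other point fixed by $W$ can be moved to $0$ by a translation.

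\begin{lemma}\label{lem:reg}
Let $V\in C^\infty(B)^W$ and $f_0,f_1,\ldots\in L^2(B)^W$. Suppose that $(L+V)f_j=f_{j+1}$ holds weakly against $C_c^\infty(B)^W$ for all $j$. Then $f_0$ is smooth. For a smaller concentric ball $B'$ and any $r$,
\begin{gather*}
\|f_0\|_{C^r(\bar B')}\le c\sum_{j\le N}\|f_j\|_{L^2(B)}.
\end{gather*}
Here $N$ is independent of $V$, and $c$ depends on $V$ only through bounds for finitely many derivatives.
\end{lemma}

\begin{proof}
By averaging over $W$, the equations hold against all of $C_c^\infty(B)$. For $\chi\in C_c^\infty(B)^W$, \eqref{eq:Leib} gives
\begin{gather}\label{eq:Lchi}
[L,\chi]=\sum_j\bigl(2D_j\circ\partial_j\chi-[D_j,\partial_j\chi]\bigr),
\end{gather}
which maps $\cH^s$ to $\cH^{s-1}$. If $\chi'\in C_c^\infty(B)^W$ equals $1$ near the support of $\chi$, then
\begin{gather*}
K(\chi f_j)=-\chi f_{j+1}+(V+|x|^2)\chi f_j-[L,\chi]\chi'f_j.
\end{gather*}
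So if $\chi f_j\in\cH^s$ for all $j$ and $\chi$, the same is true for $s+1$, with the corresponding estimate. Start from $s=0$ and apply Lemma~\ref{lem:osc}~iii).
\end{proof}

An \emph{order function} is a smooth $W$-invariant function $m\ge1$ on $\R^n$ with $|\partial^\beta m|\le c_\beta m$ for all $\beta$. Put
\begin{gather*}
\cF_j=\{b\in C^\infty(\R^n);\ |\partial^\beta b|\le c_\beta m^{j/2}\text{ for all }\beta\},\qquad \cF=\bigcup_{j\ge0}\cF_j,
\end{gather*}
and $t_\alpha=\tanh\la\alpha,x\ra$. The ratio $m(x)/m(y)$ is bounded when $|x-y|$ is bounded. So Taylor's formula shows that $b/t_\alpha\in\cF_j$ whenever $b\in\cF_j$ vanishes on the mirror of $\alpha$. In particular the coefficients in \eqref{eq:Leib} lie in $\cF_j$ if $b$ does. In local statements we take $\cF=C^\infty(B)$ instead. In both cases $\cF'$ is the ring obtained from $\cF$ by inverting the $t_\alpha$.

On invariant functions $D^\beta$ acts as $\partial^\beta$ plus terms of lower order, whose coefficients are homogeneous polynomials in the $\la\alpha,x\ra^{-1}$. Hence a differential operator with coefficients in $\cF'$ agrees on invariant functions with $a(x,D)=\sum a_\beta(x)D^\beta$ for a unique $a\in\cF'[\xi]$. We call $a$ its \emph{Dunkl symbol}. It is $W$-invariant if the operator is.

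\begin{lemma}\label{lem:symbol}
Let $V\in\cF^W$, and let $Q$ be a $W$-invariant differential operator with coefficients in $\cF'$. If $Q$ commutes with $L+V$ on invariant functions, its Dunkl symbol lies in $\cF[\xi]$.
\end{lemma}

\begin{proof}
Let $a_j$ be the part of the Dunkl symbol of degree $j$ in $\xi$. We use descending induction and assume that $a'=\sum_{i>j}a_i$ lies in $\cF[\xi]$. By \eqref{eq:Leib}, the Dunkl symbol of $[L+V,a'(x,D)]$ lies in $\cF[\xi]$. This commutator equals $-[L+V,Q-a'(x,D)]$, whose part of order $j+1$ is $-2\sum\xi_i\partial_ia_j$. Hence $\sum\xi_i\partial_ia_j$ is smooth.

Write $a_j=b/\prod t_\alpha^{p_\alpha}$ with $b\in\cF[\xi]$ and minimal $p_\alpha\ge0$. If $p_\alpha>0$, the pole of order $p_\alpha+1$ of $\sum\xi_i\partial_ia_j$ shows that $\la\alpha,\xi\ra b=0$ on the mirror of $\alpha$. Then $b/t_\alpha\in\cF[\xi]$, which contradicts the minimality.
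\end{proof}

\begin{lemma}\label{lem:jet}
Let $a_1,\dots,a_n\in C^\infty(B)[\xi]$ be $W$-invariant. Suppose that their principal parts $\sigma_k(\xi)$ do not depend on $x$ and have no common zero except $0$. Let $h_1,\dots,h_r$ be a homogeneous basis of the free $\C[\sigma_1,\dots,\sigma_n]$-module $\C[\xi]^W$. If $\varphi\in C^\infty(B)^W$ satisfies
\begin{gather*}
a_k(x,D)\varphi=\nu_k\varphi\quad(1\le k\le n),\qquad (h_i(D)\varphi)(0)=0\quad(1\le i\le r)
\end{gather*}
with $\nu_k\in\C$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Note that $w(h(D)\varphi)=(wh)(D)\varphi$ for $w\in W$. Apply $h(D)$, with $h$ homogeneous, to the $k$-th equation. By \eqref{eq:Leib} we get
\begin{gather}\label{eq:red}
(h\sigma_k)(D)\varphi=\sum_{|\beta|<\deg h\sigma_k}b_\beta(x)D^\beta\varphi
\end{gather}
with smooth $b_\beta$. The value $(h(D)\varphi)(0)$ depends only on the $W$-average of $h$. So induction on the degree shows that it vanishes for every polynomial $h$.

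We claim that the Taylor series of $\varphi$ at $0$ vanishes. Otherwise its lowest term $p$ has a degree $N\ge1$ and is killed by all $D^\beta$ with $|\beta|=N$. Replace $p$ by a nonzero $D^\beta p$ with maximal $|\beta|$. Then $p$ is not constant and $D_jp=0$ for all $j$. For the measure $e^{-|x|^2}\psi^2dx$ the adjoint of $D_j$ is $2x_j-D_j$. The images of these adjoints, together with the constants, span all polynomials. So $p-c$ lies in the sum of these images for some constant $c$. But $p-c$ is also orthogonal to them, whence $p=c$. This contradiction proves the claim.

By \eqref{eq:red} there is a $d$ such that every $D^\beta\varphi$ is a combination, with smooth coefficients, of those with $|\beta|\le d$. Let $U$ be the vector of the latter. By \eqref{eq:sl2} we have $|t\frac d{dt}U(ty)|\le c|U(ty)|$ for $y\in B$ and $0<t\le1$. Since $U$ vanishes to infinite order at $0$, Gronwall's inequality gives $U=0$.
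\end{proof}

\section{Real forms of type $B_n$}\label{sec:real}

Fix $\lambda>0$ and put
\begin{gather*}
F_{g,C}(t)=\tfrac12g(g-1)\lambda^2\sinh^{-2}\lambda t+C\cosh^{-2}\lambda t.
\end{gather*}
These functions span the same space as $\sinh^{-2}\lambda t$ and $\sinh^{-2}2\lambda t$.

\begin{definition}\label{def:real}
The \emph{real forms} of the eight series of \cite[\S5.1]{O} are as follows. The constants $g$, $g_0$, $g_1$, $C_j$ and $A\ne0$ are real.

In the first three series $u^\pm_{ij}=u$, $v_k=v$ and $\Sigma=\Sigma(B_n)$.

\noindent(Ellip-$B_n$) Here $\wp$ has periods $2\omega_1>0$ and $2\omega_2\in\sqrt{-1}\R$, and $\omega_3=-\omega_1-\omega_2$:
\begin{gather*}
u=g(g-1)\wp(t),\\
v=\tfrac12g_0(g_0-1)\wp(t)+\tfrac12g_1(g_1-1)\wp(t+\omega_1)+C_2\wp(t+\omega_2)+C_3\wp(t+\omega_3).
\end{gather*}
(Trig-$B_n$)
\begin{gather*}
u=g(g-1)\lambda^2\sinh^{-2}\lambda t,\qquad v=F_{g_0,C_1}(t)+C_2\sinh^2\lambda t+C_3\sinh^22\lambda t.
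\end{gather*}
(Rat-$B_n$)
\begin{gather*}
u=g(g-1)t^{-2},\qquad v=\tfrac12g_0(g_0-1)t^{-2}+C_1t^2+C_2t^4+C_3t^6.
\end{gather*}

In the next two series $u^-_{ij}=u$, $u^+_{ij}=0$, $v_k=v$ and $\Sigma=\{e_i-e_j\}$.

\noindent(Trig-$A_{n-1}$-bry)
\begin{gather*}
u=g(g-1)\lambda^2\sinh^{-2}\lambda t,\qquad v=C_0e^{-2\lambda t}+C_1e^{-4\lambda t}+C_2e^{2\lambda t}+C_3e^{4\lambda t}.
\end{gather*}
(Rat-$A_{n-1}$-bry)
\begin{gather*}
u=g(g-1)t^{-2},\qquad v=C_0t+C_1t^2+C_2t^3+C_3t^4.
\end{gather*}

In the last three series $u^-_{i,i+1}=Ae^{-2\lambda t}$, and the functions not listed are zero.

\noindent(Toda-$C_n^{(1)}$) Here $\Sigma=\varnothing$ and
\begin{gather*}
v_1=C_0e^{2\lambda t}+C_1e^{4\lambda t},\qquad v_n=C_2e^{-2\lambda t}+C_3e^{-4\lambda t}.
\end{gather*}
(Toda-$B_n^{(1)}$-bry) Here $\Sigma=\{\pm e_n\}$ and
\begin{gather*}
u^+_{n-1,n}=Ae^{-2\lambda t},\qquad v_1=C_0e^{2\lambda t}+C_1e^{4\lambda t},\qquad v_n=F_{g_0,C_2}.
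\end{gather*}
(Toda-$D_n^{(1)}$-bry) Here $\Sigma=\{\pm e_1,\pm e_n\}$ and
\begin{gather*}
u^+_{12}=Ae^{2\lambda t},\qquad u^+_{n-1,n}=Ae^{-2\lambda t},\qquad v_1=F_{g_1,C_0},\qquad v_n=F_{g_0,C_2}.
\end{gather*}
\end{definition}

Except in (Ellip-$B_n$), let $M=\R^n$ and define $\psi$ by \eqref{eq:psi}. We take $g_\alpha=g$ for long roots and $g_\alpha=g_0$ for short roots, but $g_{e_1}=g_1$ in (Toda-$D_n^{(1)}$-bry). In (Ellip-$B_n$) let $M=(\R/2\omega_1\mathbb Z)^n$ and
\begin{gather*}
\psi=\prod_{i<j,\ \pm}\Bigl|\sin\frac{\pi(x_i\pm x_j)}{2\omega_1}\Bigr|^g\prod_k\Bigl|\sin\frac{\pi x_k}{2\omega_1}\Bigr|^{g_0}\Bigl|\cos\frac{\pi x_k}{2\omega_1}\Bigr|^{g_1}.
\end{gather*}
In all cases put
\begin{gather*}
\cH=L^2(M,\psi^2dx)^W,\qquad \cD=C_c^\infty(M)^W,\\
\tilde P=\psi^{-1}P\circ\psi,\qquad \tilde P_k=\psi^{-1}P_k\circ\psi,\qquad V=\tilde P1.
\end{gather*}
Multiplication by $\psi$ identifies $\cH$ with the usual $L^2$-space of a chamber, and $\cD$ expresses the boundary conditions at its walls. For $M=\R^n$, \eqref{eq:L} shows that $\tilde P=-\frac12L+V$, where $V$ is $R$ with its poles subtracted.

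The mirrors through a point $y\in M$ define a root system $\Sigma_y$, a group $W_y$ and a function $\psi_y$ of $x-y$ as in Section~\ref{sec:pre}. Near $y$ the quotient $\psi/\psi_y$ is smooth, positive and $W_y$-invariant. After multiplication by it the local lemmas of Section~\ref{sec:pre} apply at $y$. We use this without further comment.

\begin{remark}
By the convergence of Selberg's integral, the local integrability of $\psi^2$ means $g>-1/n$ and $g_0,g_1>-1/2$ for those exponents which occur. In the first three series it also requires $(n-1)g+g_j>-1/2$ for those of $g_0,g_1$ which occur. Outside this range $\cD$ is not contained in $\cH$.
\end{remark}

We need only the following features of Oshima's operators. They can be read off from \cite[\S\S5.1--5.2]{O}. In (Ellip-$B_n$) a real constant may have to be added to $R$.

\begin{lemma}[\cite{O}]\label{lem:shape}
The $P_k$ are $W$-invariant and polynomial in the couplings. With $P_0=1$ they are given by
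\begin{gather}\label{eq:gen}
\sum_{k=0}^nC^{n-k}P_k=\sum_{I\subset\{1,\dots,n\}}\ \sum_{I_1\amalg\dots\amalg I_l=I}T_{I_1}\cdots T_{I_l}\,\Delta_{I^c}^2.
\end{gather}
Here $\Delta_J$ is the sum of $\prod(u^-_{ij}-u^+_{ij})\prod\partial_l$ over all partitions of $J$ into pairs $\{i,j\}$ and singletons $\{l\}$. Each $T_I$ is a real function of the $x_i$ $(i\in I)$, affine in $C$, and $T_{\{i\}}=C-2v_i(x_i)$. For $d=\#I\ge2$ the following hold.

{\rm i)} In the first three series $T_I$ is a polynomial in the $u^\pm_{ij}$ and in the functions which span $v$. Functions unbounded at infinity occur only if $v$ is unbounded at infinity.

{\rm ii)} In the next two series $T_I$ is a linear combination of terms of two kinds. The first is a product of $d-1$ factors $u^-_{ij}$ with $C-2v(x_l)$. The second is a product of $d-2$ such factors with $C_1e^{-2\lambda(x_i+x_j)}$ or $C_3e^{2\lambda(x_i+x_j)}$ in the trigonometric case, and with $C_2x_i$, $C_3x_i^2$ or $C_3x_ix_j$ in the rational case.

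{\rm iii)} In the Toda series $T_I$ is a linear combination of monomials of degree $d-1$, with nonnegative half-integral exponents, in the exponentials occurring in the $u^\pm_{ij}$. Each monomial is multiplied by $C$, by $1$, or by an exponential term of $v_1$ or $v_n$.

{\rm iv)} In the two rational series, suppose that the polynomial part of $v$ is $C_1t^2$. Then $T_I$ is affine in $C_1$. It is homogeneous of degree $-2d$ if $x$, $C$, $C_1$ have degrees $1$, $-2$, $-4$.
\end{lemma}

For iii), the extra exponentials in \cite{O} are of the type
\begin{gather*}
e^{-2\lambda x_k}=\bigl(e^{-2\lambda(x_{n-1}-x_n)}e^{-2\lambda(x_{n-1}+x_n)}\bigr)^{1/2}\prod_{i=k}^{n-2}e^{-2\lambda(x_i-x_{i+1})}
\end{gather*}
at an end with a mirror, and $e^{2\lambda x_k}=e^{2\lambda x_1}\prod_{i<k}e^{-2\lambda(x_i-x_{i+1})}$ at an exponential end. We take the operators as defined by the limits in the proofs of \cite{O}. Some printed formulas there contain misprints. The only one which concerns us is in (Rat-$A_{n-1}$-bry), where the first correction term belongs to the cubic coefficient $C_2$, as the proof shows.

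\begin{lemma}\label{lem:cyl}
Let $M=\R^n$. Up to a bounded function with bounded derivatives, $V$ is the sum of the polynomial or exponential parts of the $v_k(x_k)$ and, in the Toda series, of the $u^\pm_{ij}$. Suppose that one of these summands $F(\la\gamma,x\ra)$, $|\gamma|=1$, satisfies $F(t)\to-\infty$ as $t\to+\infty$. Then $R-F$ is bounded on a half cylinder
\begin{gather*}
Z=\{t\gamma+y;\ t\ge t_0,\ y\in B\},
\end{gather*}
where $B$ is a ball in $\gamma^\perp$, and $Z$ has positive distance from the mirrors. In particular $V$ is bounded below if and only if every summand is.
\end{lemma}

\begin{proof}
The first claim is clear. In the Calogero--Moser series we move one particle and keep the others near a point in general position. In the Toda series the exponents of two different summands have nonpositive inner product, so the other summands stay bounded on $Z$.
\end{proof}

\begin{theorem}\label{thm:main}
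Let $P$ be any of the systems in Definition~{\rm\ref{def:real}}, and let $\psi^2$ be locally integrable. Then the $\tilde P_k$ preserve $\cD$ and are symmetric on it.

{\rm i)} The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\tilde P$ is essentially self-adjoint on $\cD$.
\item[(b)] $V\ge-c(1+|x|^2)$ for some $c$. On the torus this is no condition.
\item[(c)] $\tilde P_1,\dots,\tilde P_n$ satisfy {\rm(SA)} on $\cD$.
\end{itemize}

{\rm ii)} Suppose that these conditions hold. Then {\rm(MF)} holds if and only if the system is none of the following four:
\begin{itemize}
\item {\rm(Trig-$A_{n-1}$-bry)}, {\rm(Rat-$A_{n-1}$-bry)} or {\rm(Toda-$C_n^{(1)}$)} with all $C_j=0$;
\item {\rm(Rat-$A_{n-1}$-bry)} with $C_2=C_3=0$ and $C_1<0$.
\end{itemize}
\end{theorem}

Fix the exponents, $\lambda$ and the periods. Let $\Theta$ be the convex set of couplings $(A,C_j)$ for which the terms of highest growth have positive coefficients. These are $A$, the coefficients of $\sinh^22\lambda t$, $t^6$ and $e^{\pm4\lambda t}$, and the coefficient of $t^4$ in (Rat-$A_{n-1}$-bry).

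\begin{corollary}\label{cor:basis}
At every point of $\Theta$ the space $\cH$ has an orthonormal basis of smooth joint eigenfunctions with pairwise distinct joint eigenvalues. They can be enumerated so that each joint eigenvalue and each eigenprojection is real analytic on the whole of $\Theta$.
\end{corollary}

\section{Self-adjointness}\label{sec:sa}

We work in one of two settings. In the first, $M=\R^n$ carries data as in Section~\ref{sec:pre} with an order function $m$, and $H=-\frac12L+m$. In the second, $M$ is the torus of (Ellip-$B_n$) and $H=\tilde P+c$, where $V+c\ge1$. We call a differential operator \emph{admissible} if it is $W$-invariant, formally symmetric for $\psi^2dx$, commutes with $H$ and has coefficients in $\cF'$. On the torus the last condition is meant locally.

\begin{lemma}\label{lem:sym}
An admissible operator $Q$ preserves $C^\infty(M)^W$ and $\cD$, and $(Q\zeta,f)=(\zeta,Qf)$ for $\zeta\in\cD$ and $f\in C^\infty(M)^W$. The same is true for the operators $\tilde P_k$ of every real form.
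\end{lemma}

\begin{proof}
By a partition of unity the claim is local. By Lemma~\ref{lem:symbol}, $Q=\sum a_\beta D^\beta$ with smooth $a_\beta$, so $Q$ preserves smooth invariant functions. We have $(Q\zeta,f)=(\zeta,Q'f)$ with $Q'=\sum(-D)^\beta\circ\bar a_\beta$. Taking $\zeta$ with support off the mirrors, we see from formal symmetry that the smooth invariant functions $Q'f$ and $Qf$ coincide.

Only local hypotheses were used. So for $\tilde P_k$ it remains to check formal symmetry. In \eqref{eq:gen} the functions $T_{I_j}$ and the operator $\Delta_{I^c}$ involve disjoint sets of variables, and the transpose of $\Delta_J$ is $\pm\Delta_J$. Hence $P_k$ is formally symmetric for $dx$.
\end{proof}

\begin{proposition}\label{prop:sa}
Any commuting admissible operators $Q_1,\dots,Q_r$ satisfy {\rm(SA)} on $\cD$.
\end{proposition}

\begin{proof}
Let $\cE$ be the set of $f\in\cH$ for which all $H^jf$, taken weakly against $\cD$, lie in $\cH$. Its elements are smooth by Lemma~\ref{lem:reg}. So $\cE=\cD$ on the torus.

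\emph{Step 1.} Let $M=\R^n$. Let $\fA_N$ be the span of the operators $bD^\beta w$ with $b\in\cF_j$, $j+|\beta|\le N$ and $w\in W$. By \eqref{eq:Leib} their union $\fA$ is an algebra, and $\fA_{N+1}$ is spanned by $\fA_N$, $D_j\fA_N$ and $m^{1/2}\fA_N$. We claim that $Xf\in L^2$ for all $X\in\fA$ and $f\in\cE$.

This is clear for $\fA_0$. Assume it for $\fA_N$, and let $X=bD^\beta w\in\fA_N$. We let $H$ act on all smooth functions through $L=\sum D_j^2$. By \eqref{eq:Leib},
\begin{gather*}
[H,X]=-\tfrac12[L,b]D^\beta w+b[m,D^\beta]w=\sum_jD_jX_j+m^{1/2}X_0,\qquad X_j\in\fA_N.
\end{gather*}
Let $\chi_t(x)=\chi(x/t)$, where $\chi$ is a radial cutoff function equal to $1$ near $0$ and $t\ge1$. Put $f_t=\chi_tXf$. The last formula and \eqref{eq:Lchi} give
\begin{gather*}
Hf_t=\chi_tXHf+\sum_jD_jf_{t,j}+m^{1/2}f_{t,0}.
\end{gather*}
Here the $f_{t,j}$ are smooth with compact support, and $\|f_{t,j}\|$ is bounded in $t$ by the induction hypothesis. Also $XHf\in L^2$ because $Hf\in\cE$. Since
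\begin{gather*}
(Hf_t,f_t)=\tfrac12\sum\|D_jf_t\|^2+\|m^{1/2}f_t\|^2,
\end{gather*}
we obtain $(Hf_t,f_t)\le c(Hf_t,f_t)^{1/2}$. By Fatou's lemma $D_jXf$ and $m^{1/2}Xf$ lie in $L^2$. This proves the claim.

The derivatives of $\chi_t$ are $O(1/t)$. So the claim and \eqref{eq:Leib} also give
\begin{gather}\label{eq:core}
X\chi_tf\to Xf\quad\text{in }L^2\quad(t\to\infty)\qquad\text{for }X\in\fA,\ f\in\cE.
\end{gather}

\emph{Step 2.} On the torus put $\chi_t=1$. If $f\in\cH$ is orthogonal to $H\cD$, then $f\in\cE$ and $\|\chi_tf\|^2\le(H\chi_tf,\chi_tf)\to0$. Hence $H$ is essentially self-adjoint on $\cD$, and $\cE$ is the common domain of the powers of its closure.

Let $Q$ be a real polynomial in the $Q_k$. It is admissible, so for $M=\R^n$ it belongs to $\fA$ by Lemma~\ref{lem:symbol}. Thus $Q$ maps $\cE$ into itself, since $H^jQf=QH^jf$. By \eqref{eq:core} it is symmetric on $\cE$ and has the same closure on $\cD$ as on $\cE$. By the closed graph theorem $\|Qf\|\le c\|H^Nf\|$ for some $N$, and the same bound holds for each $X\in\fA$.

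For large $N$ the operators $H^{-1}$ and $Q_kH^{-N}$ are therefore bounded, self-adjoint and commuting. By the spectral theorem they are simultaneously multiplications by real functions. In this model $Q$ acts on $\cE$ as multiplication by a real function which is bounded on each set $\{H\le c\}$. Since $\cE$ contains every vector supported in such a set, it is a core for this multiplication operator. This proves (SA).
\end{proof}

Put $\eta=(1+|x|^2)^{-(n+1)/2}$ on $\R^n$ and $\eta=1$ on the torus. For $\nu\in\C^r$ define the space of \emph{tempered} joint eigenfunctions
\begin{gather*}
\cS(\nu)=\{\varphi\in C^\infty(M)^W;\ \eta\varphi\in L^2,\ Q_k\varphi=\nu_k\varphi\ \ (1\le k\le r)\}.
\end{gather*}

\begin{proposition}\label{prop:mult}
Suppose moreover that $H$ is a real polynomial in the $Q_k$. If $\dim\cS(\nu)\le1$ for all $\nu\in\R^r$, then {\rm(MF)} holds.
\end{proposition}

\begin{proof}
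We first show that $\eta H^{-N}$ is a Hilbert--Schmidt operator for large $N$. On the torus it maps $\cH$ boundedly into $C(M)$ by Lemma~\ref{lem:reg}. On $\R^n$ the operators $x^\beta D^{\beta'}\circ\eta$ with $|\beta|\le n+1$ lie in $\fA$, so $\eta H^{-N}$ is bounded into $\cH^{n+1}$. The inclusion $\cH^{n+1}\subset L^2$ is Hilbert--Schmidt by Lemma~\ref{lem:osc}~i).

The rest is the usual expansion in generalized eigenfunctions \cite{B}. Let $f\mapsto\hat f$ identify $\cH$ with a direct integral of spaces $\cH_\nu$ over the joint spectrum, and let $E(\nu)$ be the value of $H$. Since $H^{-N}\eta$ is Hilbert--Schmidt, there are bounded operators $k_\nu\colon\cH\to\cH_\nu$ such that $\hat\zeta(\nu)=E(\nu)^Nk_\nu(\zeta/\eta)$ almost everywhere for each $\zeta\in\cD$. For $e\in\cH_\nu$ put $\varphi_e=\eta^{-1}k_\nu^*e$. Then $(\hat\zeta(\nu),e)=E(\nu)^N(\zeta,\varphi_e)$.

Let $\zeta$ run through a countable dense subset of $\cD$. We find that, for almost all $\nu$, the map $e\mapsto\varphi_e$ is injective and each $\varphi_e$ is a weak joint eigenfunction. By Lemmas~\ref{lem:reg} and \ref{lem:sym}, $\varphi_e\in\cS(\nu)$. Hence $\dim\cH_\nu\le1$.
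\end{proof}

\begin{theorem}\label{thm:sa}
If $V$ is bounded below, the $\tilde P_k$ are admissible for $H=\tilde P+c$ with large $c$. Hence they satisfy {\rm(SA)}.
\end{theorem}

\begin{proof}
This is clear on the torus. On $\R^n$ every summand $F$ in Lemma~\ref{lem:cyl} is bounded below. At each end of the line where $F$ is unbounded, its highest term is positive and dominates all its terms and their derivatives. So $m=V+c$ is an order function, and each term of $F$ lies in $\cF_2$.

The functions $t^{-2}\tanh^2t$ and $\sinh^{-2}\lambda t\cdot\tanh^2t$ are bounded with all their derivatives. In Lemma~\ref{lem:shape}~i)--iii), a function which is unbounded at infinity occurs only when it is bounded by a power of $m$, and then so are its derivatives. Hence the coefficients of $\tilde P_k$ lie in $\cF'$.
\end{proof}

\section{Uniqueness of joint eigenfunctions}\label{sec:uniq}

In this section $V$ is bounded below and $\cS(\nu)$ is formed with $Q_k=\tilde P_k$.

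\begin{theorem}\label{thm:uniq}
Exclude the three systems with all $C_j=0$ listed in Theorem~{\rm\ref{thm:main}~ii)}. Then $\dim\cS(\nu)\le1$ for every $\nu\in\C^n$.
\end{theorem}

A joint eigenfunction is real analytic in each open chamber, and $W$ permutes the chambers transitively. So it is zero as soon as it vanishes on an open set. We examine it at the following places.
\begin{gather*}
\begin{array}{ll}
\text{(Ellip-$B_n$), (Trig-$B_n$), (Rat-$B_n$)}&\text{the origin}\\
\text{(Trig-$A_{n-1}$-bry), (Rat-$A_{n-1}$-bry)}&\text{the diagonal}\\
\text{(Toda-$C_n^{(1)}$)}&\text{a ray in general position}\\
\text{(Toda-$B_n^{(1)}$-bry), (Toda-$D_n^{(1)}$-bry)}&\text{a ray in the mirror $x_n=0$}
\end{array}
\end{gather*}

\subsection{Invariant case}
In the first three series $W_0=W(B_n)$, and the principal symbols \eqref{eq:CI} generate its invariants. By Lemmas~\ref{lem:symbol} and \ref{lem:jet} with $r=1$, the map $\varphi\mapsto\varphi(0)$ is injective on $\cS(\nu)$. This proves Theorem~\ref{thm:uniq} for these series.

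\subsection{Asymptotics along a ray}
Let $M=\R^n$. We call a locally Lipschitz function $S\ge0$ an \emph{Agmon weight} if it is bounded on each set $\{V\le c\}$ and
\begin{gather*}
|\nabla S|^2\le(2+\varepsilon)V+c_\varepsilon\qquad\text{for every }\varepsilon>0.
\end{gather*}

\begin{lemma}[cf.~\cite{Ag}]\label{lem:agmon}
If $S$ is an Agmon weight, $\varphi\in\cS(\nu)$ and $0<\theta<1$, then $e^{\theta S}\eta\varphi\in L^2$.
\end{lemma}

\begin{proof}
We have $\int\nabla\varphi\cdot\nabla\zeta\,\psi^2=-\int(L\varphi)\zeta\psi^2$ for $\zeta\in\cD$. By averaging and smoothing, this holds for every Lipschitz function $\zeta$ with compact support. Take $\zeta=f^2\bar\varphi$ with real $f$, and put $E=-\frac12\operatorname{Re}\nu_1$. Dropping the term $\frac12\int|\nabla(f\varphi)|^2\psi^2$, we get
\begin{gather*}
\int(V-E)f^2|\varphi|^2\psi^2\le\frac12\int|\nabla f|^2|\varphi|^2\psi^2.
\end{gather*}
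Now let $f=\chi_t\eta\,e^{\theta\min(S,l)}$. Since $\nabla\log\eta$ is bounded and $\theta<1$, there are $\varepsilon>0$ and $c$, independent of $t$ and $l$, with
\begin{gather*}
\int(\varepsilon V-c)f^2|\varphi|^2\psi^2\le ce^{2l}t^{-2}\|\eta\varphi\|^2.
\end{gather*}
On the set where $\varepsilon V-c\le1$, both $V$ and $S$ are bounded. Hence $\|f\varphi\|^2\le c'(1+e^{2l}t^{-2})\|\eta\varphi\|^2$. Let $t\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{proposition}\label{prop:ray}
Let $\rho\in\R^n\setminus\{0\}$. Let $\mu(s)\to\infty$ $(s\to\infty)$ be a smooth function with bounded $\mu'/\mu$, and put $\tau=\int^s\mu$. Assume the following.
\begin{itemize}
\item[(R1)] In the coordinates $z=\mu(s)(x-s\rho)$ the coefficients of $\mu^{-2k}P_k$ converge as $s\to\infty$, locally uniformly on $\C^n$ off the mirrors of $W_\rho$. The limits are polynomials in $\la\alpha,z\ra^{-1}$ $(\alpha\in\Sigma_\rho)$. Let $\bar p_k(\partial_z)$ be the part of the limit with constant coefficients.
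\item[(R2)] Multiplication by $\la\rho,\xi\ra$ on $\C[\xi]^{W_\rho}/(\bar p_1,\dots,\bar p_n)$ has an algebraically simple eigenvalue $-\kappa<0$, and all other eigenvalues have larger real part.
\item[(R3)] There is an Agmon weight with $S(s\rho)=\kappa\tau+O(1)$.
\end{itemize}
Then $\dim\cS(\nu)\le1$ for every $\nu\in\C^n$.
\end{proposition}

\begin{proof}
Near the ray we use the data $\Sigma_\rho$, $W_\rho$, $\psi_\rho$. The passage from $P_k$ to the Dunkl symbol of $\psi_\rho^{-1}P_k\circ\psi_\rho$ commutes with the scaling. It is linear, and its coefficients are polynomials in the $\la\alpha,z\ra^{-1}$. So the rescaled Dunkl symbols converge off the mirrors. They are holomorphic across the mirrors by Lemma~\ref{lem:symbol}, hence they converge everywhere by Cauchy's formula. The coefficients of the limit are entire and are polynomials in the $\la\alpha,z\ra^{-1}$, so they are constant. Thus the rescaled symbols tend to $\bar p_k(\xi)$ with all derivatives.

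Let $\varphi\in\cS(\nu)$. For $h\in\C[\xi]^{W_\rho}$ put
\begin{gather*}
\ell_s(h)=\bigl(h(\mu^{-1}D)\varphi\bigr)(s\rho).
\end{gather*}
For homogeneous $h$, \eqref{eq:red} in the coordinates $z$ reads $\ell_s(h\bar p_k+r_s)=0$. Here $r_s\in\C[\xi]^{W_\rho}$ has degree less than $\deg h+2k$, is independent of $\varphi$, is continuous in $s$ and tends to $0$.

Take $h_1,\dots,h_r$ as in Lemma~\ref{lem:jet}. They form a basis of the algebra in (R2). If $h\equiv\sum c_ih_i$ in that algebra, induction on the degree gives $\ell_s(h)=\sum(c_i+o(1))\ell_s(h_i)$. Since $\rho$ is orthogonal to $\Sigma_\rho$, we have $\sum\rho_jD_j=\sum\rho_j\partial_j$. Therefore
\begin{gather*}
\frac d{ds}\ell_s(h_i)=\mu\,\ell_s\bigl(\la\rho,\xi\ra h_i\bigr)-\frac{\mu'}\mu(\deg h_i)\,\ell_s(h_i).
\end{gather*}
So the vector $U=(\ell_s(h_i))_i$ satisfies
\begin{gather}\label{eq:ode}
\frac{dU}{d\tau}=\bigl(M_0+o(1)\bigr)U,
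\end{gather}
where $M_0$ is the matrix of the operator in (R2) and the error is independent of $\varphi$.

Next apply Lemma~\ref{lem:reg} on the ball $|z|<1$. There the rescaled potentials are bounded with all derivatives. Also $S$ varies by $O(1)$ on this ball, because $|\nabla S|=O(\mu)$. By Lemma~\ref{lem:agmon} and (R3) we get $|U|\le c(s\mu)^ce^{-\theta\kappa\tau}$ for every $\theta<1$. As $\log(s\mu)=O(s)=o(\tau)$, it follows that
\begin{gather}\label{eq:decay}
|U|=O\bigl(e^{-(\kappa-\delta)\tau}\bigr)\qquad\text{for every }\delta>0.
\end{gather}

Write $U=U_0+U_1$, with $U_0$ in the eigenline of $-\kappa$ and $U_1$ in the complementary invariant subspace. By (R2) we can choose $\delta>0$ and a Hermitian norm such that $\operatorname{Re}(M_0U_1,U_1)\ge(-\kappa+3\delta)|U_1|^2$. Beyond a large $\tau_0$ the cone $|U_0|\le|U_1|$ is forward invariant under \eqref{eq:ode}, and inside it $\frac d{d\tau}\log|U_1|\ge-\kappa+2\delta$. Hence \eqref{eq:decay} and $U_0(\tau_0)=0$ imply $U(\tau_0)=0$. Then $\varphi=0$ by Lemma~\ref{lem:jet}. Thus $\varphi\mapsto U_0(\tau_0)$ is injective on $\cS(\nu)$.
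\end{proof}

\subsection{Type $A_{n-1}$ with boundary conditions}
Here $v\ne0$ is bounded below, so it tends to $+\infty$ at one end of the line. By the symmetry $x\mapsto-x$ we may assume that this is the positive end. Take $\rho=(1,\dots,1)$ and $\mu=\sqrt{2v(s)}$. In the coordinates $z$,
\begin{gather*}
\mu^{-2}u^-_{ij}\to g(g-1)(z_i-z_j)^{-2},\qquad 2\mu^{-2}v(x_j)\to1.
\end{gather*}
Replace $C$ by $\mu^2C$ in \eqref{eq:gen}. The terms of the second kind in Lemma~\ref{lem:shape}~ii) are $O(\mu^{2d-2})$, so they disappear from $\mu^{-2d}T_I$ in the limit. Those of the first kind converge and contain a factor $u^-_{ij}$. Hence (R1) holds, and
\begin{gather*}
\sum_kC^{n-k}\bar p_k=\prod_j(C+\xi_j^2-1).
\end{gather*}
The common zeros of the $\bar p_k$ are the points $(\pm1,\dots,\pm1)$, so the eigenvalues in (R2) are $-n,-n+2,\dots,n$. At $(-1,\dots,-1)$ the functions $\xi_j^2-1$ are local coordinates. Their elementary symmetric functions $\bar p_k$ are thus local coordinates on the quotient by $\mathfrak S_n$. Hence $-n$ is algebraically simple, and (R2) holds with $\kappa=n$. Finally, choose $t_0$ with $v>0$ on $[t_0,\infty)$. Then (R3) holds with
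\begin{gather*}
S(x)=\sum_j\int_{t_0}^{\max(x_j,t_0)}\sqrt{2v(t)}\,dt.
\end{gather*}
This proves Theorem~\ref{thm:uniq} for these two series.

\subsection{Toda lattices}
Here $A>0$. In (Toda-$C_n^{(1)}$) we may assume $v_n\ne0$, by the symmetry $x_j\mapsto-x_{n+1-j}$. Let
\begin{gather*}
\bar R=\sum_{i=1}^nc_ie^{\la\gamma_i,x\ra},\qquad c_i>0,
\end{gather*}
be the sum of the $n-1$ terms $u^-_{i,i+1}$ and one more term. That term is the highest term of $v_n$ in (Toda-$C_n^{(1)}$), and it is $u^+_{n-1,n}$ in the other two series. The $\gamma_i$ form a simple system, of type $B_n$ or $C_n$ in the first case and of type $D_n$ in the second. Note that $\bar R\le(1+\varepsilon)V+c_\varepsilon$ for every $\varepsilon>0$. Define $\rho$ by $\la\gamma_i,\rho\ra=1$, and put $q_i=2c_i|\gamma_i|^{-2}e^{\la\gamma_i,x\ra}$.

We recall three known facts.
\begin{itemize}
\item The classical open Toda lattice has Poisson commuting integrals $J_1=|\xi|^2-2\bar R$, $J_2,\dots,J_n$. They are homogeneous polynomials in $\xi$ and $q$, with $\deg q_i=2$. At $q=0$ they reduce to homogeneous generators of the invariants of the Weyl group. We take as generators the symbols \eqref{eq:CI}, except that the last one is $\xi_1\cdots\xi_n$ in type $D_n$.
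\item By \cite[Theorem~I]{K}, $\C[\xi]/(J_1,\dots,J_n)$ is the small quantum cohomology ring of a flag manifold with parameter $q$. The element $\la\rho,\xi\ra$ is the sum of the Schubert divisor classes.
\item By the quantum Chevalley formula \cite{FW}, multiplication by this element has a nonnegative matrix in the Schubert basis. Its entry at $(w,ws_i)$ is positive for every $w$ in the Weyl group and every simple reflection $s_i$.
\end{itemize}
In particular this matrix is irreducible. By the Perron--Frobenius theorem its spectral radius $\kappa(x)>0$ is an algebraically simple eigenvalue, and all other eigenvalues have smaller real part (cf.~\cite{CL}).

This eigenvalue corresponds to a simple zero $\xi(x)$ of $J_1,\dots,J_n$. Being the only zero with $\la\rho,\xi\ra=\kappa(x)$, it is real and depends analytically on $x$. Since the $J_k$ are in involution, the form $\sum\xi_j(x)dx_j$ is closed. By homogeneity $\xi(x+s\rho)=e^{s/2}\xi(x)$. Cartan's formula for the Lie derivative along $\rho$ then gives $\xi(x)=\nabla S$, where $S=2\kappa(x)$. Thus
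\begin{gather*}
|\nabla S|^2=2\bar R,\qquad 0<S\le c\bar R^{1/2},\qquad S(s\rho)=2\kappa(0)e^{s/2}.
\end{gather*}
So (R3) holds with $\mu=e^{s/2}$ and $\kappa=\kappa(0)$.

Along the ray the terms of $\bar R$ are multiples of $\mu^2$, and all other exponential terms of $R$ are $o(\mu^2)$. In type $D_n$ the ray lies in the mirror $x_n=0$, and $\mu^{-2}v_n\to\frac12g_0(g_0-1)z_n^{-2}$. In all cases $x_1\to-\infty$. Hence Lemma~\ref{lem:shape}~iii) gives (R1), with $\bar p_k(\xi)=\bar P_k(0,\xi)$. Here, for $x$ off the mirrors,
\begin{gather*}
\bar P_k(x,\xi)=\lim_{s\to\infty}e^{-ks}P_k^{\rm cl}(x+s\rho,e^{s/2}\xi),
\end{gather*}
and $P_k^{\rm cl}$ is obtained from \eqref{eq:gen} by replacing $\partial$ by $\xi$. The $P_k^{\rm cl}$ Poisson commute \cite[\S7]{O}, so $\bar P_k$ Poisson commutes with $\bar P_1=J_1$.

Each $\bar P_k$ is a finite sum $\sum q^\beta f_\beta(\xi)$ with $\beta\in\R^n_{\ge0}$ and $f_0=\sigma(P_k)$. Such a sum which commutes with $J_1$ is determined by $f_0$. Indeed, if $f_0=0$ and $\sum\beta_i$ is minimal among the nonzero terms, the coefficient of $q^\beta$ in the bracket is $2\la\sum\beta_i\gamma_i,\xi\ra f_\beta\ne0$. Hence $\bar P_k=J_k$, except that $\bar P_n=J_n^2$ in type $D_n$.

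The zero set of the $J_k$ is stable under $\xi\mapsto-\xi$. In types $B_n$ and $C_n$ the group $W_\rho$ is trivial, so (R2) follows. In type $D_n$ the group $W_\rho$ is generated by $s_{e_n}$, which fixes $-\xi(0)$. By the uniqueness just proved, $J_n$ is odd and the other $J_k$ are even under this reflection. The $J_k(0,\xi)$ are local coordinates at $-\xi(0)$. So the local algebra of $\C[\xi]/(\bar p_1,\dots,\bar p_n)$ there is $\C[J_n]/(J_n^2)$, and its invariant part has dimension one. Thus (R2) holds again, and the proof of Theorem~\ref{thm:uniq} is complete.\qed

\section{A classification}\label{sec:class}

\subsection{Rapidly falling potentials}

\begin{proposition}\label{prop:fail}
Suppose that $V$ is neither bounded below nor a polynomial of degree at most two. Then conditions {\rm(a)} and {\rm(b)} of Theorem~{\rm\ref{thm:main}} both fail.
\end{proposition}

\begin{proof}
Take $F$ and $Z$ as in Lemma~\ref{lem:cyl}. The function $F$ falls exponentially or like $-t^d$ with $d\ge3$, so (b) fails. Put $p=\sqrt{-2F}$ for large $t$. Then $\int^\infty p^{-1}dt<\infty$, and $p'/p$ and $p''/p$ are bounded. Define
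\begin{gather*}
f=\chi_1(t)\chi_2(y)\,p^{-1/2}\exp\Bigl(\sqrt{-1}\int^tp\Bigr).
\end{gather*}
Here $\chi_1$ is smooth, vanishes up to a large value of $t$ and equals $1$ near infinity, and $0\ne\chi_2\in C_c^\infty(B)$ is real.

The operator $-\frac12\partial_t^2+F$ sends $p^{-1/2}\exp(\sqrt{-1}\int^tp)$ to a function of modulus $\frac12|(p^{-1/2})''|=O(p^{-1/2})$. Since $R-F$ is bounded on $Z$, both $f$ and $Pf$ lie in $L^2(Z,dx)$. So the invariant extension of $f/\psi$ lies in the domain of the adjoint of $\tilde P|_{\cD}$. Green's formula gives
\begin{gather*}
\operatorname{Im}\int_Z(Pf)\bar f\,dx=-\frac12\int_B\chi_2^2\,dy\ne0.
\end{gather*}
Hence the adjoint is not symmetric, and (a) fails.
\end{proof}

\subsection{Linear and quadratic potentials}
It remains to treat the rational series with
\begin{gather}\label{eq:quad}
V=\sum_j(C_0x_j+C_1x_j^2),\qquad\text{where }C_1<0\ \text{ or }\ C_1=0\ne C_0.
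\end{gather}
In (Rat-$B_n$) we read $C_0=0$. Following \cite{P}, put
\begin{gather*}
h_j=D_j^2-2C_0x_j-2C_1x_j^2,\qquad I_l=\sum_jh_j^l,
\end{gather*}
where $I_l$ acts on invariant functions. If $C_1<0$, a translation and a dilation reduce $h_j$ to $D_j^2+x_j^2$, up to a factor and an additive constant.

Put $p_j=-\sqrt{-1}D_j$. The unitary operators $U_\theta=\exp(\sqrt{-1}\theta K/2)$ commute with $W$ and preserve $\cH^\infty=\bigcap\cH^s$. By \eqref{eq:sl2}, conjugation by $U_\theta$ acts as
\begin{gather*}
x_j\mapsto x_j\cos\theta+p_j\sin\theta,\qquad p_j\mapsto p_j\cos\theta-x_j\sin\theta.
\end{gather*}
For $\theta=\pi/4$ it sends $D_j^2+x_j^2$ to
\begin{gather}\label{eq:Y}
Y_j=x_jp_j+p_jx_j=-2\sqrt{-1}\Bigl(x_j\partial_j+\frac{\epsilon g}2\sum_{l\ne j}\frac{x_j^\epsilon+x_l^\epsilon}{x_j^\epsilon-x_l^\epsilon}(1-s_{e_j-e_l})+\frac{c_0}{2n}\Bigr).
\end{gather}
Here $\epsilon=1$ in (Rat-$A_{n-1}$-bry). In (Rat-$B_n$) we have $\epsilon=2$, and the formula holds on functions which are even in each variable. Up to constants these are Heckman's operators of type $A_{n-1}$, whose power sums commute on invariants \cite{H}. Hence the $I_l$ commute for $C_1<0$.

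\begin{lemma}\label{lem:ident}
In the cases \eqref{eq:quad} we have $\R[\tilde P_1,\dots,\tilde P_n]=\R[I_1,\dots,I_n]$.
\end{lemma}

\begin{proof}
Suppose first that $C_0=0$ and $C_1<0$. The Dunkl symbols of $I_l$ are polynomials in $(x,\xi)$. So are those of $\tilde P_k$, which are rational and smooth by Lemma~\ref{lem:symbol}. We filter operators by the total degree in $(x,\xi)$, counting $\la\alpha,x\ra^{-1}$ with degree $-1$. The leading terms of commuting operators then Poisson commute. Put $\pi_j=\xi_j^2-2C_1x_j^2$. The leading term of $I_l$ is $\sum\pi_j^l$. By Lemma~\ref{lem:shape}~iv), that of $\tilde P_k$ is the $k$-th elementary symmetric function of the $\pi_j$.

The operator $Q=2\tilde P_2-I_1^2+I_2$ is polynomial in $C_1$ and has total degree less than $4$. Under dilations, its coefficient of $C_1^j$ is homogeneous of degree $4j-4$, where $x$ has degree $1$ and $\xi$ has degree $-1$. So only $j=1$ occurs, and the Dunkl symbol of $Q$ is $\la bx,\xi\ra+c$. The matrix $b$ commutes with $W$ and is therefore symmetric. As $Q$ commutes with $I_1=\tilde P_1$, we get $b=0$. Thus $I_2$ is a polynomial in $\tilde P_1$ and $\tilde P_2$, and it commutes with every $\tilde P_k$.

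Let $f(x,\xi)$ be the leading term of an invariant operator which has a polynomial Dunkl symbol and commutes with $I_2$. Decompose $f$ into joint eigenvectors of the operators $\{\pi_j,\cdot\,\}$. On an eigenvector with nonzero weight, $\{\sum\pi_j^2,\cdot\,\}$ acts by multiplication with a nonzero linear form in the $\pi_j$. So $f$ has weight zero, and it is a symmetric polynomial in the $\pi_j$. Subtracting polynomials in $I_1,\dots,I_n$ and using induction on the degree, we get $\tilde P_k\in\C[I_1,\dots,I_n]$.

For $C_1<0$ and any $C_0$, a translation removes $C_0$. By Lemma~\ref{lem:shape}~ii) this only shifts $C$ in \eqref{eq:gen}. Now let $C_1\to0$. The monomials in the $I_l$ of order at most $2k$ stay linearly independent, because their principal symbols are independent. So the relation persists at $C_1=0$. The coefficients are real since all the operators are real, and the reverse inclusion follows by comparing principal symbols.
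\end{proof}

\begin{proposition}\label{prop:quad}
In the cases \eqref{eq:quad}, {\rm(SA)} holds. Moreover {\rm(MF)} holds, except for {\rm(Rat-$A_{n-1}$-bry)} with $C_1<0$, where it fails.
\end{proposition}

\begin{proof}
The $I_l$ are continuous and symmetric on $(\cH^\infty)^W$, and $\cD$ is dense in this space by Lemma~\ref{lem:osc}. So it suffices to prove (SA) for the $I_l$ on some subspace of $(\cH^\infty)^W$.

Let $C_1=0$. Conjugation by $U_{\pi/2}$ sends $h_j$ to $-x_j^2-2C_0p_j$. A further conjugation by the invariant function $\exp(\sqrt{-1}\sum x_j^3/6C_0)$ sends this to $-2C_0p_j$. The operators $\sum p_j^l$ are admissible for $m=1$, so Proposition~\ref{prop:sa} applies. Their principal symbols generate $\C[\xi]^{\mathfrak S_n}$, and $\mathfrak S_n$ fixes the origin. Hence (MF) follows from Lemma~\ref{lem:jet} with $r=1$ and Proposition~\ref{prop:mult}.

Let $C_1<0$ and consider the operators $Q_l=\sum Y_j^l$. Modulo $W$, the set where no $x_j$ vanishes is one orthant in (Rat-$B_n$). In (Rat-$A_{n-1}$-bry) it consists of $n+1$ orthants, with stabilizers $\mathfrak S_r\times\mathfrak S_{n-r}$. On each orthant we use the coordinates $t_j=\log|x_j|$. By \eqref{eq:Y} the coefficients of $Q_l$ are then polynomials in the $\coth$ and $\tanh$ of $\epsilon(t_i-t_j)/2$.

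We have $\psi^2dx=\phi^2\psi_0^2dt$. Here $\psi_0$ is the product of $|t_i-t_j|^g$ over the pairs $i<j$ for which $x_i$ and $x_j$ have the same sign. The function $\phi$ is smooth, positive and invariant, and $\nabla\log\phi$ is bounded with all its derivatives. After conjugation by $\phi$, the operator $Q_2/8$ is real, symmetric and has principal part $-\frac12\sum\partial_{t_j}^2$. So it is $-\frac12L+V_0$ for the data $\psi_0$, with a smooth $V_0$ which is bounded with all its derivatives. Thus the $Q_l$ are admissible for $m=V_0+c$, and Proposition~\ref{prop:sa} applies on each orthant. The direct sum gives (SA).

In (Rat-$B_n$) the single orthant has the group $\mathfrak S_n$, and (MF) follows as for $C_1=0$. In (Rat-$A_{n-1}$-bry) the projection onto the positive orthant and the map $x\mapsto-x$ both commute with the spectral measure. They do not commute with each other, so (MF) fails.
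\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
The first assertion is in Lemma~\ref{lem:sym}. If $V$ is bounded below or is a polynomial of degree at most two, then (b) holds. So does (c), by Theorem~\ref{thm:sa} or Proposition~\ref{prop:quad}, and hence (a). Otherwise (a), (b) and (c) all fail by Proposition~\ref{prop:fail}. This proves i).

Part ii) follows from Theorem~\ref{thm:uniq} and Propositions~\ref{prop:mult} and \ref{prop:quad}, except for the three systems with all $C_j=0$. For these the translations $\mathcal T_t$ by $t(1,\dots,1)$ commute with the $\tilde P_k$. So does complex conjugation, which also commutes with $\mathcal T_t$. If (MF) held, $\mathcal T_t$ would be a function of the $\tilde P_k$ of modulus one, and complex conjugation would transform it into its inverse. Then $\mathcal T_{2t}=1$ for all $t$, which is absurd.
\end{proof}

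\begin{proof}[Proof of Corollary~{\rm\ref{cor:basis}}]
On $\Theta$ either $M$ is compact or $m\to\infty$ at infinity. For large $N$, $H^{-N}$ maps the unit ball into a set which is locally bounded in $C^1$, by Lemma~\ref{lem:reg}, and on which $\|m^{1/2}f\|$ is bounded. So the resolvent is compact, and Theorem~\ref{thm:main} gives the first claim.

The derivatives of $V$ with respect to the couplings are $O(m)$, locally uniformly on $\Theta$. Hence the resolvent of $\tilde P$ is real analytic on $\Theta$ \cite[Chapter~VII, \S4]{Ka}. So is, locally, the spectral projection $\Pi$ below a level which is not an eigenvalue. For $\zeta,\zeta'\in\cD$ the functions $(\Pi\zeta,\zeta')$ and $(\Pi\zeta,\tilde P_k\zeta')$ are analytic. Therefore the $\tilde P_k$ act on the range of $\Pi$ by analytic matrices. Their joint eigenvalues are distinct, so these and the eigenprojections are locally analytic.

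Along a branch with energy $E$ and normalized eigenfunction $\varphi$, the derivative of $E$ with respect to a coupling is $O((m\varphi,\varphi))=O(1+|E|)$. So no branch escapes to infinity along a compact path. Since $\Theta$ is convex, each branch extends to a single-valued function on $\Theta$.
\end{proof}

\begin{remark}
When condition (b) fails, $\tilde P$ is real and hence still has self-adjoint extensions. We do not know in which cases one of them can be completed to a family with commuting spectral measures.
\end{remark}

\end{document}
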